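\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\sD}{{\mathsf D}}
\newcommand{\sK}{{\mathsf K}}
\newcommand{\sJ}{{\mathsf J}}
\newcommand{\ray}{{\mathbf r}}
\newcommand{\pl}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\Op}{\operatorname{Op}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}

\title{Trapping smooth families of light rays: recurrence is the only obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which families of light rays in $\R^{n+1}$ can be trapped by finitely many smooth mirrors? By the Poincar\'e recurrence theorem, an open subset of the $2n$-dimensional space of rays cannot. We prove that, for smooth families and $n\ge2$, there is no other obstruction. Every hypersurface in the space of rays is locally trapped by $C^\infty$ mirrors whose number depends only on $n$. Every compact embedded family of dimension less than $2n$ is trapped, as a whole, by a finite collection of $C^\infty$ mirrors.
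\end{abstract}

\begin{quote}
{\small {\bf Mathematics subject classifications:} 37C83, 78A05, 37J40}
\end{quote}

\begin{quote}
{\small {\bf Key words and phrases:} billiards, geometrical optics, light traps, generalized Radon transform}
\end{quote}

\section{Introduction}

A light trap is a system of ideal mirrors that lets a beam in and never lets it out. Connett \cite{Co} asked whether such a device exists, and Peirone \cite{Pe} constructed one; see also \cite{DMMP}.

The oriented lines in $\R^{n+1}$ form a symplectic manifold of dimension $2n$, and reflections preserve its volume. Hence, by Poincar\'e recurrence, no open set of rays can be trapped. On the other hand, a parallel beam is trapped by two confocal paraboloids. So is any small normal family, that is, a family of normals to a hypersurface, since one reflection makes it parallel. In the plane every one-parameter family is locally normal, and the local problem is thereby solved.

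In space, most families are not normal, and reflections cannot make them so. Tabachnikov \cite{Op} asked how large the dimension of a trapped family can be, and whether one can trap a non-normal two-parameter family in $\R^3$. O'Malley \cite{OM} recently answered both questions by an example: the rays asymptotic to the waist of an hourglass-shaped mirror form a family of dimension $2n-1$. There the mirror comes first, and the family is its stable manifold.

We solve the problem in which the family comes first, as it does in the plane. A count of variables suggests a negative answer. A hypersurface in the space of rays is given by a function of $2n-1$ variables, while a finite system of mirrors provides finitely many functions of $n$ variables. Nevertheless, every smooth hypersurface can be trapped. A trapped ray is reflected infinitely often, and we arrange for its successive reflections to occur in disjoint strips of the same mirrors. The strips supply infinitely many functions of $n$ variables. The main difficulty is to make these functions decay so fast that the mirrors remain smooth where the strips accumulate.

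In Section \ref{sec:main}, we state the local and the global trapping theorems. In Section \ref{sec:cavity}, we build a ring of mirrors in $\R^n$ whose return map is conjugate, on an open set, to a rigid rotation. In Section \ref{sec:tube}, we bend the cylinder over this ring so that it traps any given hypersurface close to a model one. In Section \ref{sec:general}, we reduce arbitrary families to this case. Section \ref{sec:open} lists open questions, and two lemmas of integral geometry are proved in the Appendix.

Let us indicate the sources of some of our tools.

The ring is a smooth, many-mirror version of the locally linearizable billiards conjectured by Treschev \cite{Tr1,Tr2}; see \cite{WZ} for Gevrey estimates of his formal solution. We do not use this conjecture.

Approximation of symplectic maps by products of shears goes back to Turaev \cite{Tu}, and Glutsyuk \cite{Gl} proved a density theorem for products of reflections and their inverses. Berger and Turaev \cite{BT} use shears to adjust separatrices of plane maps exactly. These separatrices are curves, so the excess of variables does not arise there.

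We invert generalized Radon transforms by the pseudodifferential method, as in \cite{Be}. The device of cutting a beam into cells, and keeping the mirrors of different cells in disjoint layers, is taken from \cite{PTT}.

\section{Trapped families}\label{sec:main}

Let $\LL$ be the space of oriented lines in $\R^{n+1}$, $n\ge2$. Smooth means $C^\infty$. A {\it mirror} is a compact smooth hypersurface with boundary, reflecting at all its points, the edge included. The mirrors of a system are disjoint. A line is {\it trapped} if the ray that comes along it from infinity meets the mirrors transversally, is defined for all times, and eventually stays in a bounded set.

Two examples to keep in mind in $\R^3$ are the lines meeting a given curve, and the lines crossing a disc at a given angle. Both families have three parameters.

\begin{theorem}[Trap Theorem]\label{t1}
Let $\Sigma\subset\LL$ be a smooth hypersurface and $\ray\in\Sigma$. Then a neighborhood of $\ray$ in $\Sigma$ is trapped by a finite system of mirrors, and its rays never hit their edges. The number of mirrors is bounded in terms of $n$, and the system can be placed in any ball centered on $\ray$.
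\end{theorem}

\begin{theorem}\label{t2}
A compact smooth embedded submanifold of $\LL$, possibly with boundary, can be trapped by a finite system of mirrors if and only if its dimension is less than $2n$.
\end{theorem}

In Theorem \ref{t2} some rays may hit edges. If one prefers to leave such trajectories undefined, then all the other rays of the family are trapped.

We fix some notation. Put $d=n-1$, and let $\|\cdot\|_m$ be the $C^m$ norm. For $z=(\vt,I)\in\T^d\times\R^d$, we write $z+\theta=(\vt+\theta,I)$, and $\langle f\rangle$ is the mean of $f$ over $\vt$. Fix a Diophantine vector $\alpha\in\T^d$. The cohomological equation
$$
u(z+\alpha)-u(z)=f(z)-\langle f\rangle
$$
has a solution, linear in $f$, with $\|u\|_m\le C_m\|f\|_{m+r_1}$, where $r_1\ge2$ is fixed. Summing it over an interval $\Lambda$ of integers gives
\begin{equation}\label{quad}
\Big\|\frac1{|\Lambda|}\sum_{j\in\Lambda}f(j\alpha,\cdot)-\int_{\T^d}f(\theta,\cdot)\,d\theta\Big\|_m\le\frac{C_m}{|\Lambda|}\|f\|_{m+r_1},
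\end{equation}
with any parameters in place of $I$. Functions on closed balls are extended, when needed, by a linear operator bounded in every $C^m$.

\section{An isochronous cavity}\label{sec:cavity}

\subsection{Thin beams}

Consider the symplectic maps of $\R^{2d}$
$$
\sD(q,p)=(q+p,p),\qquad \sK_h(q,p)=(q,p+\nabla h(q)).
$$
A {\it word} is a finite sequence of letters $\sD\sK_{h_l}$. Its $l$th {\it position map} $Q_l:\R^{2d}\to\R^d$ is the $q$-component of the product of the first $l-1$ letters.

\begin{lemma}\label{words}
The products of words form a group that contains all $\sK_h$ and all affine symplectic maps. Given elements $\Phi,\Phi_1,\dots,\Phi_s$ of this group, there is a word of even length with product $\Phi$ having all $q\circ\Phi_i$ among its position maps. If these elements are linear, all $h_l$ can be taken to be quadratic forms.
\end{lemma}

\begin{proof}
The letter $\mathsf E=\sD\sK_{-3|q|^2/2}$ has order $3$. Hence $\sK_h=\mathsf E^2\sD\sK_{h-3|q|^2/2}$ and $\sD^{-1}=\sK_{-3|q|^2/2}\mathsf E^2$ are products of words. The map $\sJ=\sD\sK_{-|q|^2/2}\sD$ is $(q,p)\mapsto(p,-q)$. Together with the $\sK_h$, $\deg h\le2$, it generates the affine symplectic group. Now write consecutively words for $\Phi_1,\Phi_1^{-1},\dots,\Phi_s,\Phi_s^{-1},\Phi$, and append $\mathsf E^3$ if the length is odd.
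\end{proof}

Words describe thin beams. Take a polygonal line in $\R^{d+1}$ with unit links. At its vertex $O_l$, write the incoming direction minus the outgoing one as $c_ln_l$, with $|n_l|=1$, $c_l>0$. Label a ray near the incoming link by $(q,p)$, where $\delta q$ is its intersection with the hyperplane through $O_l$ orthogonal to the link, and $\delta p$ is the projection of its direction to this hyperplane. Frames are carried from link to link by the reflections. Place at $O_l$ the mirror
$$
Y_l(q)=O_l+\delta E_lq+\delta^2c_l^{-1}h_l(q)\,n_l ,
$$
where $q$ ranges over a large ball and $E_l$ is the projection onto $n_l^\perp$ along the incoming link.

The passage from one vertex to the next is symplectic and smooth in $\delta$, including $\delta=0$. The reflection law is $(u^--u^+)\cdot dY_l=0$, where $u^\mp$ are the directions of the ray before and after reflection. It shows that at $\delta=0$ the passage is $\sD\sK_{h_l}$.

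Let $T$ be the total map, and let $Q_l$ now be the coordinate of the $l$th reflection point, as a function of the initial ray. By the first variation of optical length (compare \cite{Gl}), a variation $\dot h$ of the mirrors gives the vector field $T^{-1}\dot T$ with Hamiltonian
\begin{equation}\label{var}
-\sum_l w_l\,\dot h_l(Q_l),\qquad w_l=c_l^{-1}(u^--u^+)\cdot n_l>0 .
\end{equation}
At $\delta=0$ one has $w_l=1$.

\subsection{Superpositions}

Let $\Pi_a(\theta,\xi)\in\R^{D-d}$ be finitely many smooth maps, defined for $\theta\in\T^d$ and $\xi$ near $0\in\R^D$. Put $Z_a(\theta,\eta)=d_\xi(\eta\cdot\Pi_a)(\theta,0)$. Call the family {\it complete} if every nonzero covector is the value of some $Z_a$ at a point where $Z_a$ is a local diffeomorphism. This property survives $C^2$-small perturbations.

\begin{lemma}\label{ridge}
Let $\{\Pi_a\}$ be complete, and let $w_a(\theta,\xi)>0$ be smooth. For every small closed ball $U$ centered at $0$ there are an integer $r$ and a linear operator $g\mapsto(\varphi_a)$ on $C^\infty(U)$ such that $\|\varphi_a\|_m\le C_m\|g\|_{m+r}$ for all $m$, and
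\begin{equation}\label{sup}
g(\xi)=\sum_a\int_{\T^d}w_a(\theta,\xi)\,\varphi_a\big(\theta,\Pi_a(\theta,\xi)\big)\,d\theta,\qquad \xi\in U.
\end{equation}
\end{lemma}

Let $z=(\vt,I)$ be the standard action-angle coordinates in $\R^{2d}$. The map $R(z)=z+\alpha$ is linear in $(q,p)$. Fix $z_0=(0,I_0)$ and a closed ball $B_1$ about $I_0$ whose double $2B_1$ lies in the positive orthant. We use smooth tame maps in the sense of \cite{Ha}.

\begin{lemma}\label{design}
There are a word $h^0$ of even length $k\ge4$, with product $R$ and position maps $Q^0_l$, and a closed ball $B_0\subset\frac12B_1$ about $I_0$, with the following properties.

(a) The family $Q_l^0(z_0+\xi+\theta)$ is complete.

(b) For all $(w_l,Q_l)$ close to $(1,Q_l^0)$ in $C^\infty(\T^d\times B_1)$, the operator
$$
\PP(h_1,\dots,h_k)=\Big\langle\sum_lw_l\,h_l(Q_l)\Big\rangle\in C^\infty(B_0)
$$
has a linear right inverse, which is a smooth tame map of $(w,Q)$ and of its argument.
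\end{lemma}

Both lemmas are proved in the Appendix.

\subsection{The cavity}

Realize words near $h^0$ along a regular plane $k$-gon in $\R^n$. Since $k$ is even, the frame returns to itself, and the return map $T=T_{\delta,h}$ satisfies $T_{0,h^0}=R$.

\begin{prop}\label{cavity}
For small $\delta>0$ there are $h$ and a symplectic map $\phi$, defined near $\T^d\times B_1$, such that $\phi^{-1}T_{\delta,h}\phi=R$ on $\T^d\times B_0$. As $\delta\to0$, one has $h\to h^0$ and $\phi\to\mathrm{id}$ in $C^\infty$.
\end{prop}

\begin{proof}
We use the following form of the Nash--Moser theorem \cite[Part III, Theorem 3.3.1]{Ha}. Let $A(\delta,y)$ be a smooth tame map of tame Fr\'echet spaces, with $A(0,y_0)=0$. Suppose that near $(0,y_0)$
$$
D_yA\cdot V(\delta,y)a=a+\mathcal Q(\delta,y)\{A(\delta,y),a\},
$$
with smooth tame families of linear maps $V$ and bilinear maps $\mathcal Q$. Then $A(\delta,y(\delta))=0$ for a smooth curve $y(\delta)$ through $y_0$.

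For small $u\in C^\infty(\T^d\times2B_1)$, let $\phi$ be the map
$$
(\vt,I+\pl_\vt u)\mapsto(\vt+\pl_Iu,I).
$$
Then $\Psi=R^{-1}\phi^{-1}T_{\delta,h}\phi$ is exact symplectic and close to the identity, so it has a generating function of the same kind. Let $A(\delta,h,u)$ be its restriction to $\T^d\times B_0$, modulo constants. This is a smooth tame map, being obtained by compositions, inversions of maps close to the identity, and integration.

Let $W$ be the Hamiltonian of $\phi^{-1}\dot\phi$, so that $\dot u=W(\vt,I+\pl_\vt u)$. Let $H$ be (\ref{var}) composed with $\phi$. The field $\Psi^{-1}\dot\Psi$ has Hamiltonian $W+H-W\circ R\circ\Psi$. Therefore
\begin{equation}\label{Adot}
\dot A(\vt,I)=(W+H)(\vt,I+\pl_\vt A)-W(\vt+\alpha+\pl_IA,I).
\end{equation}
Given $a$, apply Lemma \ref{design}(b) to $(w_l\circ\phi,Q_l\circ\phi)$ to find $\dot h$ with $\langle H\rangle=\langle a\rangle$ on $B_0$. Solve $W-W\circ R=a-H$ on $\T^d\times B_0$, and extend $W$. This defines $Va=(\dot h,\dot u)$. By (\ref{Adot}) and Taylor's formula with integral remainder, $\dot A-a$ is bilinear in $\nabla A$ and $(\nabla W,\nabla H)$, and has the required form. Finally, $A=0$ means that $\Psi=\mathrm{id}$ on $\T^d\times B_0$.
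\end{proof}

Fix such a cavity with small $\delta$. From now on, $z$ labels the ray $\phi(z)$, the maps $Q_l$ are written in these labels, and $w_l=(u^--u^+)\cdot n_l$. The family $Q_l(z_0+\xi+\theta)$ is complete, and $\PP$ has a continuous linear right inverse.

Let $\Gamma$ be the hyperplane that bisects the side $O_kO_1$ orthogonally. A {\it round} starts and ends on $\Gamma$, near this side. Let $\ell(z)$ be its length, and $\ell_l(z)$ its length up to the $l$th mirror. With $\lambda_0$ the Liouville form of $\Gamma$, the first variation formula reads
$$
d\ell=R^*\lambda_0-\lambda_0,\qquad d\ell_l=\eta_l\cdot dQ_l-\lambda_0
$$
for some functions $\eta_l(z)\in\R^d$. Averaging the first equation over the torus shows that $\langle\ell\rangle$ is constant. Rescale the space so that $\langle\ell\rangle=1$, and write $\ell=1+\chi\circ R-\chi$. The form $\lambda=\lambda_0-d\chi$ is invariant under $R$, hence under all shifts of $\vt$. The functions $\tau_l=\chi+\ell_l$ satisfy
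\begin{equation}\label{tau}
d\tau_l=\eta_l\cdot dQ_l-\lambda .
\end{equation}

\section{A trap for a hypersurface}\label{sec:tube}

Let $x$ be the last coordinate in $\R^n\times\R$. Consider the $k$ mirrors
$$
\big(Y_l(q)+F_l(q,x)\,n_l,\ x\big),\qquad 0\le x\le x_*,
$$
with small $F_l$. A ray crossing $\Gamma\times\R$ is described by its projection $z$ to $\R^n$, its height $x$, and its slope $v$. A prime marks the values after one round, and $(q_l,x_l)$ are the reflection points.

\subsection{Slowing the rays down}

The quantities $z',v',q_l,x'-x,x_l-x$ are smooth functions of $z$, of $\mathbf a=(v,\pl_xF_l)$, and of $\mathbf b=(F_l,\pl_qF_l)$, where the $F_l$ are evaluated at the reflection points. By the symmetry $x\mapsto-x$, the functions $z',q_l$ are even in $\mathbf a$ and the others are odd. To first order, the $l$th reflection adds $w_l\pl_xF_l$ to the slope.

Our rays will be at height about $1/\log j$ after $j$ rounds. Accordingly, put
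$$
x=\frac1{\log t},\qquad \nu(t)=-\frac{dx}{dt}=\frac1{t\log^2t},\qquad v=-\nu(t)p,\qquad y_l=\frac{\pl_tF_l(q_l,t_l)}{\nu(t)\nu(t_l)} .
$$
Write $S^{-m}$ for the class of smooth functions with $\pl_t^if=O(t^{-m-i})$ as $t\to\infty$, for all $i$, and likewise for all derivatives of $f$ in the other variables. Thus $\nu$ and $\mu=\pl_t\nu/\nu$ belong to $S^{-1}$. For bounded $p$, $y_l$ and $\mathbf b/\nu^2$, the remarks above give
\begin{equation}\label{round}
\begin{gathered}
z'=z+\alpha+S^{-2},\qquad q_l=Q_l(z)+S^{-2},\\
t'=t+\ell p+[y]+S^{-1},\qquad t_l=t+\ell_lp+[y]+S^{-1},\\
p'=\frac{\nu(t)}{\nu(t')}\Big(p+\sum_lw_ly_l+S^{-2}\Big),
\end{gathered}
\end{equation}
where $[y]$ stands for linear forms in $y$ with coefficients depending on $z$.

Let $\beta(I)$ be the first coordinate of $I-I_0$. Fix $c(t)\in S^0$ with values in $[0,1]$, equal to $0$ on $[4^i,\frac32\, 4^i]$ and to $1$ on $[2\cdot4^i,3\cdot4^i]$ for all $i$. We shall impose the alternating delay $c(t)\beta(I)$ on the rays; it is needed for completeness of the family (\ref{Pi}) below.

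\begin{lemma}\label{formal}
There are functions $G_l(q,t)\in S^0$, $p_*(z,t)\in1+S^{-1}$ and
$$
s(z,t)=t-\chi(z)-c(t)\beta(I)+S^{-1}
$$
such that, for $F_l=\nu^2G_l$, $z\in\T^d\times B_0$ and $p=p_*(z,t)$,
$$
p'-p_*(z',t')\in\bigcap_mS^{-m},\qquad s'-s-1\in S^{-2}.
$$
\end{lemma}

\begin{proof}
Take $G_l\in G_l^0(q)+S^{-1}$. Then $y_l\in S^{-1}$. Solving (\ref{round}) for the reflection points by the implicit function theorem, we get $t'=t+\ell p+S^{-1}$ and
$$
p'=p-\mu\ell p^2+\sum_lw_l\,\nu^{-2}\pl_t(\nu^2G_l)(Q_l,t)+S^{-2}.
$$
Choose $G^0$ with $\PP G^0=1/2$. Then one can solve
$$
p_1(z+\alpha,t)-p_1(z,t)=\mu\Big(2\sum_lw_lG^0_l(Q_l)-\ell\Big),\qquad p_1\in S^{-1}.
$$
For $p_*=1+p_1$, the defect $\Delta=p'-p_*(z',t')$ lies in $S^{-2}$, and $b=t'-t-\ell$ lies in $S^{-1}$. We may add to $p_1$ any function of $(I,t)$ of class $S^{-1}$. This adds the same function to $\langle b\rangle$ modulo $S^{-2}$, so we arrange that $\langle b\rangle=\beta\,\pl_tc$ modulo $S^{-2}$.

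Suppose that $\Delta\in S^{-m}$, $m\ge2$. Add to $G$ a term $\tilde G\in S^{1-m}$ with
$$
\PP\tilde G=\nu^{-2}\int_t^\infty\nu^2\langle\Delta\rangle\,dt .
$$
By (\ref{round}), modulo $S^{-m-1}$ this adds $\sum w_l\nu^{-2}\pl_t(\nu^2\tilde G_l)$ to $\Delta$, and so removes its mean. Adding $\tilde p\in S^{-m}$ to $p_*$ changes $\Delta$ by $\tilde p-\tilde p\circ R$ modulo $S^{-m-1}$, which removes the rest. We continue by induction and take asymptotic sums. These corrections do not change $b$ modulo $S^{-2}$.

Finally, choose $\chi_1\in S^{-1}$ with $\chi_1\circ R-\chi_1=b-\ell\beta\,\pl_tc$ modulo $S^{-2}$, and put $s=t-\chi-c\beta-\chi_1$.
\end{proof}

At the start of round number $j$ we use the coordinates
$$
\xi=(z-z_0-j\alpha,\ s-j)\in\R^{2d+1},\qquad e=\nu^2(t)\big(p-p_*(z,t)\big).
$$
For $\xi=(\xi_z,\xi_s)$ and $z=z_0+\xi_z+\theta$, put
\begin{equation}\label{Pi}
\Pi_{l,c}(\theta,\xi)=\big(Q_l(z),\ \xi_s+\tau_l(z)+c\beta(I)\big).
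\end{equation}
The family $\{\Pi_{l,0},\Pi_{l,1}\}$ is complete. Indeed, let $Z_l$ be the maps associated with the $Q_l$. By (\ref{tau}), the map associated with $\Pi_{l,c}$ is
$$
(\theta,\eta,\sigma)\mapsto\Big(Z_l\big(\theta,\eta+\sigma\eta_l(z_0+\theta)\big)+\sigma(c\,d\beta-\lambda),\ \sigma\Big).
$$
If $(\zeta,\sigma)\ne0$, then $\zeta-\sigma(c\,d\beta-\lambda)\neq0$ for $c=0$ or for $c=1$, and completeness of the $Q_l$ applies.

Now add a {\it kick} $f_l(q,t-j)$ to $F_l=\nu^2G_l$. Let $\pi_l=(q_l,t_l-j)$, and let $J$ be the collection of the $1$-jets of the $f_l$ at the $\pi_l$. For $\xi$ in a small ball $U$ and $|e|,|J|\le j^{-5}$, round $j$ takes the form
\begin{equation}\label{step}
\begin{gathered}
\xi'=\xi+j^{-2}\OO,\qquad \pi_l=\Pi_{l,c(j)}(j\alpha,\xi)+j^{-1}\OO,\\
e'=e+\sum_lw_l(z)\,\pl_tf_l(\pi_l)+j^{-2}e\,\OO+j^{-1}J\cdot\OO+\Delta_j(\xi).
\end{gathered}
\end{equation}
Here $\OO$ denotes functions of $(\xi,j^5e,j^5J)$ whose derivatives of each order are bounded uniformly in $j$, and each $\|\Delta_j\|_m$ decays faster than any power of $j$.

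To see this, regard $J$ as an independent variable in (\ref{round}). The outcome is a function of $\xi$, $\nu^{-2}e$ and $\nu^{-2}J$ with uniformly bounded derivatives, and at $e=J=0$ it is described by Lemma \ref{formal}. Since $\nu^{-2}=O(j^3)$, the first two formulas follow. For the third, differentiate $p'-p_*(z',t')$. As $\pl_tp_*\in S^{-2}$, its derivative in $p$ is
$$
1-2\mu\ell+j^{-2}\OO=\nu^2(t)/\nu^2(t')+j^{-2}\OO .
$$
Its derivative in $\nu^{-2}\pl_tf_l$ is $w_l+j^{-1}\OO$, and its derivatives in the other components of $\nu^{-2}J$ are $j^{-1}\OO$. It remains to integrate and multiply by $\nu^2(t')$.

Different rounds use different parts of the mirrors. Put $t_{l,j}=\tau_l(z_0+j\alpha)$. Consecutive numbers $j+t_{l,j}$ differ by the length of the path between two visits to the $l$th mirror of the cavity. This length exceeds $5\varrho$ for some $\varrho>0$, so the strips $|t-j-t_{l,j}|\le2\varrho$ of that mirror are disjoint. If $U$ is small and $j$ is large, then by (\ref{step}) the reflection in round $j$ occurs where $|t-j-t_{l,j}|<\varrho$. The mirrors will be $C^1$-close to the cylinders, so there are no other intersections. We may therefore choose a separate kick $f_{l,j}$ in each strip.

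\subsection{Correcting the hypersurface}

Take $U$ so small that Lemma \ref{ridge} holds for $\{\Pi_{l,0},\Pi_{l,1}\}$ with weights $w_l(z_0+\xi_z+\theta)$, and let $r$ be its loss of derivatives. We group the rounds in blocks $N\le j<4N$, where $N=4^i$. Put
$$
K=N^\eps,\qquad \eps=\frac1{4(r+r_1)} .
$$
Let $V\subset U$ be a concentric ball of at least half the radius. Let $V^-$ and $V^{--}$ be obtained by reducing its radius by $K^{-1/2}$ and $2K^{-1/2}$.

Take a Schwartz function $\kappa$ whose Fourier transform is $1$ near $0$. Let $\mathsf S:C^\infty(V)\to C^\infty(V^-)$ be the convolution with $K^{2d+1}\kappa(K\xi)$, cut off smoothly at radius $K^{-1/2}$. The cutoff changes the moments by less than any power of $1/K$. Hence
\begin{equation}\label{smooth}
\begin{gathered}
\|g-\mathsf Sg\|_m\le C_0\|g\|_m,\qquad \|g-\mathsf Sg\|_m\le CK^{-m'}\|g\|_{m+m'},\\
\|\mathsf Sg\|_{m+m'}\le CK^{m'}\|g\|_m .
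\end{gathered}
\end{equation}
It is essential that $C_0=1+\|\kappa\|_{L^1}$ does not depend on $m$.

Given $g\in C^\infty(V)$, apply Lemma \ref{ridge} to an extension of $\mathsf Sg$, obtaining $\varphi_{l,0}$ and $\varphi_{l,1}$. Let $\Lambda_0$ and $\Lambda_1$ be the sets of integers in $[N,\frac32N]$ and $[2N,3N]$. Let $\rho$ be a cutoff supported in $(-2,2)$ and equal to $1$ on $[-1,1]$. For $j\in\Lambda_c$ put
\begin{equation}\label{kick}
f_{l,j}(q,t)=-\frac1{|\Lambda_c|}\,\rho\Big(\frac{t-t_{l,j}}{\varrho}\Big)\int_{t_{l,j}}^t\varphi_{l,c}(j\alpha,q,\tilde t)\,d\tilde t,
\end{equation}
and put $f_{l,j}=0$ for the other $j$ of the block. By the choice of $\eps$,
\begin{equation}\label{size}
\|\varphi_{l,c}\|_{m+r_1}\le C_mN^{1/4}\|g\|_m,\qquad \|f_{l,j}\|_{m+2}\le C_mN^{-3/4}\|g\|_m .
\end{equation}

\begin{lemma}\label{block}
Let $N$ be large and $\|g\|_1\le N^{-6}$. Consider the rays that start round $N$ on the graph $e=g(\xi)$, $\xi\in V^-$. During the block, their coordinates $\xi$ change by $O(1/N)$. They start round $4N$ on a graph $e=g^+(\xi)$ whose domain contains $V^{--}$. For all $m\ge1$, $M\ge6$ and $N\ge N(m,M)$, one has on $V^{--}$
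\begin{equation}\label{main}
\|g^+\|_m\le\|g-\mathsf Sg\|_m+C_{m,M}\,N^{-3/4}\big(\|g\|_m+N^{-M}\big).
\end{equation}
\end{lemma}

\begin{proof}
We use three standard consequences of the interpolation inequalities:
\begin{gather*}
\|uv\|_m\le C(\|u\|_m\|v\|_0+\|u\|_0\|v\|_m),\\
\|u\circ\Phi\|_m\le C(\|u\|_m+\|u\|_1\|\Phi\|_m),\\
\|u\circ(\mathrm{id}+v)^{-1}\|_m\le\|u\|_m+C(\|u\|_m\|v\|_1+\|u\|_1\|v\|_m).
\end{gather*}
The second holds for bounded $\|\Phi\|_1$, and the third for small $\|v\|_1$.

Regard the values $\xi_j,e_j,J$ in round $j$ as functions of the initial point $\xi\in V^-$. Let $X_m,E_m,J_m$ be the maxima over $j$ of the $C^m$ norms of $\xi_j-\mathrm{id}$, $e_j$ and $J$. Put
$$
\gamma_m=\|g\|_m+N^{-M},\qquad \Theta_m=N^{-1}+N^4(E_m+J_m).
$$
At first we take the maxima only over the initial rounds in which $X_1\le K^{-1/2}$ and $E_1+J_1\le(4N)^{-5}$, so that (\ref{step}) applies.

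Along our rays, $\|\OO\|_m\le C(X_m+N\Theta_m)$. Summing the first formula of (\ref{step}) and absorbing the term $CX_m/N$, we get
$$
X_m\le C\Theta_m,\qquad \|\OO\|_m\le CN\Theta_m,\qquad \|\pi_l-\Pi_{l,c(j)}(j\alpha,\cdot)\|_m\le C\Theta_m .
$$
Then (\ref{size}) and the sum of the last formula of (\ref{step}) give
\begin{align*}
J_m&\le CN^{-3/4}(\gamma_m+\gamma_1\Theta_m),\\
E_m&\le C\big(\gamma_m+NJ_m+(\gamma_1+E_1+NJ_1)\Theta_m\big).
\end{align*}
For $m=1$ we have $\Theta_1\le2/N$. Thus $X_1\le C/N$ and $E_1+NJ_1\le CN^{1/4}\gamma_1\le CN^{-23/4}$. These bounds are stronger than the assumed ones, so by induction on $j$ they hold throughout the block.

For general $m$ it follows that $E_m+NJ_m\le CN^{1/4}(\gamma_m+\gamma_1\Theta_m)$. Since $\gamma_1\le2N^{-6}$, absorption gives $\Theta_m\le C(N^{-1}+N^5\gamma_m)$. Hence
\begin{equation}\label{apriori}
\gamma_1\Theta_m\le C\gamma_m/N,\qquad E_m+NJ_m\le CN^{1/4}\gamma_m .
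\end{equation}

By (\ref{apriori}), the last three terms in the formula for $e'$ have $C^m$ norm at most $CN^{-7/4}\gamma_m$. In the main term, replace $\xi_j$ by $\xi$ and $\pi_l$ by $\Pi_{l,c(j)}(j\alpha,\xi)$. The error is at most
$$
C\big(\|f_{l,j}\|_{m+2}\Theta_1+\|f_{l,j}\|_3\Theta_m\big)\le CN^{-7/4}\gamma_m .
$$
Summing over the block, we find that, up to $CN^{-3/4}\gamma_m$ in $C^m$,
$$
e_{4N}(\xi)=g(\xi)-\sum_{l,c}\frac1{|\Lambda_c|}\sum_{j\in\Lambda_c}w_l(z_0+\xi_z+j\alpha)\,\varphi_{l,c}\big(j\alpha,\Pi_{l,c}(j\alpha,\xi)\big).
$$
By (\ref{quad}), (\ref{size}) and (\ref{sup}), the right-hand side equals $g-\mathsf Sg$ with the same accuracy. Finally, $g^+=e_{4N}\circ\xi_{4N}^{-1}$, and this change of variable adds to the norm at most $C(E_mX_1+E_1X_m)\le CN^{-3/4}\gamma_m$.
\end{proof}

\begin{prop}\label{trap}
There are integers $m_0,N_0$, a height $x_*$, and a neighborhood $U_*$ of $0$ in $U$ with the following property. For every $g\in C^\infty(U)$ with $\|g\|_{m_0}\le N_0^{-6}$, there are $k$ smooth mirrors in the slab $0\le x\le x_*$ that trap all the lines with coordinates $(\xi,g(\xi))$, $\xi\in U_*$, in round $N_0$.
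\end{prop}

\begin{proof}
Let $N_0$ be a large power of $4$, and put $N_i=4^iN_0$, $g_0=g$, $g_{i+1}=g_i^+$. The total reduction of the radius and the total displacement of $\xi$ tend to zero as $N_0\to\infty$. So all the domains contain $\frac12U$, and the rays that start in $\frac14U$ remain in $\frac12U$.

Choose $a$ with $4^a\ge C_0+1$. For each $m$ and all large $N_i$, (\ref{smooth}) and (\ref{main}) give
\begin{equation}\label{growth}
\|g_{i+1}\|_m+1\le4^a\big(\|g_i\|_m+1\big).
\end{equation}
Choose $m_0$ with $\eps(m_0-1)\ge a+7$, and then $N_0$. We claim that $\|g_i\|_{m_0}+1\le N_i^a$ and $\|g_i\|_1\le N_i^{-6}$ for all $i$. The first bound is preserved by (\ref{growth}). The second is preserved because
$$
\|g_{i+1}\|_1\le CN_i^{a-\eps(m_0-1)}+CN_i^{-27/4}\le(4N_i)^{-6}.
$$
Thus Lemma \ref{block} applies in every block.

By (\ref{growth}), $\|g_i\|_m=O(N_i^a)$ for every $m$, with the same exponent $a$. By (\ref{smooth}), $\|g_i-\mathsf Sg_i\|_m$ then decays faster than any power of $N_i$. Now (\ref{main}) gives, for large $i$,
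$$
\|g_{i+1}\|_m\le CN_i^{-3/4}\|g_i\|_m+CN_i^{-M}.
$$
Hence $\|g_i\|_m=O(N_i^{-M})$ for all $m$ and $M$. By (\ref{size}), the kicks decay in the same way.

Put $F_l=\nu^2G_l+\sum_jf_{l,j}(q,t-j)$. Since $\pl_x=-t\log^2t\;\pl_t$, all derivatives of $F_l$ in $(q,x)$ tend to zero as $x\to0$. So the mirrors are smooth up to $x=0$. Our rays make infinitely many rounds, each of length bounded below, and their heights stay positive.

Let $x_*$ be the height at which the ray $\xi=0$, $e=0$ starts round $N_0$. The nearby rays descend. They reach the first mirror below $x_*$, while their backward extensions pass the $k$th mirror above $x_*$. Thus, for small $U_*$, they arrive from infinity unobstructed.
\end{proof}

\section{Arbitrary families}\label{sec:general}

\subsection{The local theorem}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $\Sigma_0$ be the hypersurface $e=0$ in round $N_0$, and $\ray_0$ its line $\xi=0$. Consider a zigzag with unit links, all descending, whose last link enters the slab along $\ray_0$. Extend its first link to a half-line, and move the whole picture so that this half-line lies on $\ray$. Small mirrors at the vertices meet neither the slab nor the nonadjacent links. They define a map $\Phi$ taking the lines near $\ray$ to the lines near $\ray_0$. We shall make $\Phi(\Sigma)$ tangent to $\Sigma_0$ to order $m_0$.

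The linear part of $\Phi$ is the product of an arbitrary word in $\R^{2n}$ with quadratic $h_l$. Any nonzero vector is taken to a fixed one by at most four maps $\sJ$ and $\sK_h$. Hence a word of bounded length takes $T_\ray\Sigma$ to $T_{\ray_0}\Sigma_0$. Fix finitely many nonzero linear forms on $\R^{2n}$ whose powers span the homogeneous polynomials of each degree up to $m_0+1$. By Lemma \ref{words}, we may assume that each of them is a component of a linearized position map $Q_l^{\rm lin}$. The length remains bounded in terms of $n$.

Suppose that defining functions of $\Sigma$ and $\Phi^{-1}(\Sigma_0)$ agree in degrees less than $m$, where $2\le m\le m_0$. Add homogeneous polynomials $\dot h_l$ of degree $m+1$ to the mirrors. By (\ref{var}), up to terms of higher degree, this precomposes $\Phi$ with the time-one map of $-\sum w_l(0)\dot h_l(Q_l^{\rm lin})$. This is an arbitrary homogeneous polynomial of degree $m+1$. The defining function of $\Phi^{-1}(\Sigma_0)$ changes, in degree $m$, by the derivative of this polynomial in a fixed nonzero direction, which is again arbitrary. So we can match degree $m$ as well.

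Now $\Phi(\Sigma)$ is locally a graph $e=g(\xi)$ whose $m_0$-jet at $0$ vanishes. Multiplying $g$ by a cutoff of small radius gives $\|g\|_{m_0}<N_0^{-6}$, and Proposition \ref{trap} applies.

The diameter of the system is bounded in terms of $n$. To place it in a given ball, apply the result to a dilated copy of $\Sigma$.
\end{proof}

The size of the trapped neighborhood is uniform in the following sense.

\begin{corollary}\label{uniform}
Given a compact subset of $\LL$ and a constant $C$, there are $\eps_0,R_0>0$ with the following property. Let $\ray$ belong to this subset. Let $H$ be smooth in the $1/C$-neighborhood of $\ray$, with $H(\ray)=0$, $|dH(\ray)|\ge1/C$ and $\|H\|_{m_0+1}\le C$. Then the part of $\{H=0\}$ within $\eps_0$ of $\ray$ is trapped by mirrors lying within $R_0$ of the origin.
\end{corollary}

\begin{proof}
Any sequence of such data has a subsequence converging in $C^{m_0}$. The choice of $\Phi$ and of the cutoff above needs only $C^{m_0}$ smoothness, so it can be made for the limit. The inequality $\|g\|_{m_0}<N_0^{-6}$ then holds, with the same $\Phi$ and cutoff, for all late terms of the subsequence. Thus there is no sequence of counterexamples with $\eps_0\to0$.
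\end{proof}

\subsection{The global theorem}

\begin{proof}[Proof of Theorem \ref{t2}]
An open set of lines cannot be trapped; see \cite[Section 3]{OM}. A compact family of smaller dimension lies locally in hypersurfaces with uniform bounds as in Corollary \ref{uniform}. By three reflections we shall cut it into cells of diameter $O(\eps)$, for any small $\eps$, and send the cells to disjoint large balls.

Let $u,u_*$ be unit vectors with $|u\cdot u_*|\le1/\sqrt2$. Near $u$, the level hypersurface of $|y-u_*/2|-|y|$ through $u$ reflects the rays heading for the origin toward $u_*/2$. Dilate it by a factor $L$, and describe the reflected lines relative to the point $Lu_*/2$. As $L\to\infty$, the reflection map converges smoothly, on bounded sets of lines, to its linearization along the lines through the origin. So these maps and their inverses are bounded in every $C^m$, uniformly in $u,u_*$ and large $L$, on neighborhoods of fixed size. The same holds for $|y-u_*/2|+|y|$ and the rays leaving the origin.

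{\it The first reflection.} Cover the unit sphere by caps of radius $\eps$ with centers $u_1,u_2,\dots$, where $u_1\perp u_2$. For each $i$, choose $u_{*i}\in\{u_1,u_2\}$ with $|u_i\cdot u_{*i}|\le1/\sqrt2$. Put $L_1=L_2=L$, and $L_i=100^{-i}L$ for $i\ge3$. The $i$th facet is the part of the first hypersurface above for $(u_i,u_{*i})$ that lies over the cap of radius $2\eps$, dilated by $L_i$. Let $D_i$ be the ball of radius $\eps L_i/4$ about $L_iu_{*i}/2$.

For large $L$, every ray of the family meets a facet on its way in. It does not meet a ball before that, since all the balls are in the shadow of the first two facets. If it first meets the $i$th facet, it proceeds to $D_i$ along a segment close to $[L_iu_i,L_iu_{*i}/2]$, inside the shell $L_i/5\le|y|\le2L_i$. For $i\ge3$ this shell contains no other facet or ball. For $i=1$ it suffices to note that $[u_1,u_2/2]$ avoids $u_2$ and $u_1/2$, and likewise for $i=2$.

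{\it The second reflection.} Take the center of one of the balls as the origin. The arriving lines pass at bounded distance from it, and their directions are within $O(\eps)$ of a unit vector $u'$. Intercept them by the convex side of a piece of a sphere of large fixed radius, inclined at $45^\circ$. The reflected directions are within $\pi/6$ of a vector orthogonal to $u'$. The directions before and after this reflection determine the normal to the sphere, and hence the line, in a Lipschitz manner.

{\it The third reflection.} Cover the reflected directions by caps of radius $\eps$ centered at such directions. Build facets and balls as before, using the ellipsoids, the vector $u_*=u'$, and the scales $100^{-i}L'$ for all $i$. The new balls lie on the positive $u'$-axis, and the arriving beam follows the negative one. So this beam meets neither facets nor balls, and the rays leaving the sphere meet a facet first. The shells again keep the remaining segments from other facets and balls.

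Consider the lines that enter one of the final balls. Their directions before and after the second reflection are fixed up to $O(\eps)$, so they form a set of diameter $O(\eps)$. This set lies in a hypersurface satisfying the hypotheses of Corollary \ref{uniform}, with constants independent of $\eps$ and of large $L',L$. Choose $\eps$ so that the diameter is less than $\eps_0$. Then choose $L'$ so that the final balls have radii greater than $R_0$, and $L$ so that the second and third stages fit into the $D_i$. It remains to put a trap in each final ball.
\end{proof}

\section{Open questions}\label{sec:open}

We made no attempt to economize on mirrors, and the construction depends on flat functions.

\begin{question}
What is the least number of mirrors in Theorem \ref{t1}?
\end{question}

\begin{question}
Which hypersurfaces in $\LL$ are locally trapped by real analytic mirrors?
\end{question}

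\begin{question}
Can one trap a neighborhood of a common line in the union of any two transversal hypersurfaces?
\end{question}

\begin{question}
Which compact families can be trapped so that no ray hits an edge?
\end{question}

\section*{Appendix}

For an amplitude $a(\xi,\xi',\zeta)$ on $\R^D$, write
$$
\Op(a)g(\xi)=(2\pi)^{-D}\iint e^{i\zeta\cdot(\xi-\xi')}a(\xi,\xi',\zeta)\,g(\xi')\,d\xi'd\zeta .
$$
If $a$ is supported in a fixed compact set in $(\xi,\xi')$, then Fourier expansion in these variables and integration by parts give
\begin{equation}\label{L2}
\|\Op(a)\|_{L^2\to L^2}\le C\sup_\zeta\|a(\cdot,\cdot,\zeta)\|_{2D+1},\qquad [\pl_\xi,\Op(a)]=\Op(\pl_\xi a+\pl_{\xi'}a).
\end{equation}

We need the following inversion principle. Let an operator $\mathcal A(c)$ depend linearly on smooth, compactly supported data $c$. Assume that its $L^2$ norm is at most $C\|c\|_{r_0}$, and that its commutators with partial derivatives are obtained by differentiating $c$. If $\|c\|_{r_0}$ is bounded and $\|\mathcal A(c)\|<1/2$, then $G=(1+\mathcal A(c))^{-1}g$ satisfies
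\begin{equation}\label{inv}
\|G\|_{H^m}\le C_m\big(\|g\|_{H^m}+\|c\|_{r_0+m}\|g\|_{L^2}\big).
\end{equation}
Indeed, differentiating $G+\mathcal A(c)G=g$, by means of difference quotients, gives
$$
\|G\|_{H^m}\le C\|g\|_{H^m}+C\sum_{i=1}^m\|c\|_{r_0+i}\|G\|_{H^{m-i}},
$$
and (\ref{inv}) follows by induction and interpolation. A continuous tame inverse of a smooth tame family of linear maps is smooth tame \cite[Part II, Theorem 3.1.1]{Ha}. So $G$ is a smooth tame function of $(c,g)$.

\begin{proof}[Proof of Lemma \ref{ridge}]
Choose finitely many open sets $\Omega_a$, conic in $\eta$, such that $Z_a$ is a diffeomorphism near $\overline\Omega_a\setminus\{\eta=0\}$ and the images cover $\R^D\setminus0$. Here the same map $\Pi_a$ may be listed several times. Take a subordinate partition of unity $\beta_a(\zeta)$, homogeneous of degree $0$. Put
$$
b_a(\theta,\eta)=(2\pi)^{-D}\beta_a(Z_a)\,|\det DZ_a|\,/\,w_a(\theta,0)
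$$
on $\Omega_a$, and $b_a=0$ elsewhere. For $G$ supported near $0$, define
\begin{equation}\label{phi}
\varphi_a(\theta,y)=\iint e^{i\eta\cdot(y-\Pi_a(\theta,\xi'))}b_a(\theta,\eta)\,G(\xi')\,d\xi'd\eta .
\end{equation}
This is the push-forward of $G$ by a submersion, followed by a Fourier multiplier of order $d$. So it loses a fixed number of derivatives, and it is smooth tame in $(\Pi_a,G)$.

Insert (\ref{phi}) in the right-hand side of (\ref{sup}). Write $\Pi_a(\theta,\xi)-\Pi_a(\theta,\xi')=M_a(\theta,\xi,\xi')(\xi-\xi')$. For $\xi,\xi'$ near $0$, the substitution $(\theta,\eta)\mapsto\zeta=M_a^T\eta$ is a diffeomorphism on $\Omega_a$. It turns the result into $\Op(a)G$, where $a$ is smooth for $\zeta\neq0$, is homogeneous of degree $0$ in $\zeta$, and satisfies $a(0,0,\zeta)=1$.

Let $\rho$ be a cutoff of small radius, equal to $1$ on $U$. By (\ref{L2}) and rescaling, $\mathcal A=\rho(\Op(a)-1)\rho$ has norm less than $1/2$. Extend $g$ and take $G=\rho(1+\mathcal A)^{-1}g$. Then $\Op(a)G=g$ on $U$. The estimates follow from (\ref{inv}) and the Sobolev embedding.
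\end{proof}

\begin{proof}[Proof of Lemma \ref{design}]
{\it The word.} Let $\T_0$ be the torus $I=I_0$, and let $\zeta\ne0$ be a covector at $z_0$. Choose affine symplectic coordinates $(q,p)$ centered at $z_0$, such that $q|_{\T_0}$ is a local diffeomorphism at $z_0$ and $\zeta=\zeta_q\cdot dq+\eta\cdot dp$ with $\eta\ne0$. A generic choice will do. Consider
$$
Q=p+\nabla f(q),\qquad \nabla f(0)=0,\quad f''(0)\eta=\zeta_q .
$$
For $\Pi(\theta,z)=Q(z+\theta)$ we have $Z(0,\eta)=\zeta$.

The map $Z$ is a local diffeomorphism at $(0,\eta)$ if $\pl_\theta Z$, restricted to $\ker dQ(z_0)$, is a nondegenerate bilinear form. Identify both $T_{z_0}\T_0$ and $\ker dQ(z_0)$ with $\R^d$ by $dq$. The form is then $f'''(0)(\eta,\cdot,\cdot)$ plus a term independent of $f'''(0)$. The first term is an arbitrary symmetric form, so we can make the sum nondegenerate.

Next add $\psi(q)(a_0+a_1\cdot q)$ to $f$, where $\psi$ is flat at $0$ and positive elsewhere. At each point with $q\ne0$, the value of $Q$ depends submersively on $(a_0,a_1)$. The only zero of $Q$ with $q=0$ is $z_0$. By Sard's theorem we can therefore arrange that
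\begin{equation}\label{reg}
\text{every zero of $Q|_{\T_0}$ other than $z_0$ is nondegenerate.}
\end{equation}

Choose a conic neighborhood $\Omega$ of $(0,\eta)$ and a cutoff $\omega(z)$, equal to $1$ near $z_0$, such that the substitution $\zeta=M^T\eta$ is valid for $z,z'$ in the support of $\omega$. By (\ref{reg}), after shrinking $\Omega$, a neighborhood of $\T_0\cap\operatorname{supp}(1-\omega)$ is covered by finitely many open sets of two kinds. On those of the first kind, $Q(z+\theta)\neq Q(z'+\theta)$ for all $z'$ near $z_0$. On those of the second kind, $\vt\mapsto Q(z+\theta)$ is a diffeomorphism onto its image. Both statements hold for all $\theta$ occurring in $\overline\Omega$.

Finitely many of the cones $Z(\Omega)$ cover all nonzero covectors. Each of the corresponding maps $Q$ is the position component of an element of the group in Lemma \ref{words}. That lemma gives a word with product $R$ having all of them as position maps. This proves (a).

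{\it An approximate inverse.} Define the $b_l$ as above from the reference data $(1,Q_l^0)$, with $b_l=0$ for the remaining letters. Let $\chi_0(\vt)\ge0$ be supported near $0$ and have integral $1$. For nearby data $(w,Q)$ and a function $G(I)$ supported near $I_0$, apply (\ref{phi}) to $\chi_0G$, and put $h_l=\int\varphi_l\,d\theta$. As the mean is invariant under shifts,
$$
\PP h=\Big\langle\sum_l\int w_l(z+\theta)\,\varphi_l\big(\theta,Q_l(z+\theta)\big)\,d\theta\Big\rangle .
$$
Split the $l$th term by means of $\omega_l(z)$ and $1-\omega_l(z)$. The first parts add up to $\mathcal NG=\langle\Op(a)(\chi_0G)\rangle$. The amplitude $a$, restricted to $|\zeta|=1$, is smooth tame in $(w,Q)$, and $a(z_0,z_0,\zeta)=1$ for the reference data.

The second parts give an operator $\mathcal K$ with a smooth kernel $k(I,I')$, also smooth tame in $(w,Q)$. To see this, use a partition of unity. On a set of the first kind, the integral in $\eta$ is the Fourier transform of the homogeneous function $b_l$ at a nonzero point, where it is smooth. On a set of the second kind, take $y=Q_l(z+\theta)$ as the variable of integration in place of $\vt$. The integral in $(y,\eta)$ is then a Fourier multiplier, applied to a smooth compactly supported function and evaluated at $Q_l(z'+\theta)$.

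{\it The exact inverse.} Let $0\le\rho(I)\le1$ be a cutoff equal to $1$ on a ball $B_0$ about $I_0$, and put $\mathcal A=\rho(\mathcal N+\mathcal K-1)\rho$. We claim that $\|\mathcal A\|<1/4$ for the reference data, if the support of $\chi_0$, and then that of $\rho$, is small.

In the variable $I$ one has $\mathcal N=\Op(\bar a)$, where
$$
\bar a(I,I',\zeta_I)=(2\pi)^{-d}\int\Big(\iint e^{i\zeta_\vt\cdot(\vt-\vt')}a(z,z',\zeta)\,\chi_0(\vt')\,d\vt\,d\vt'\Big)d\zeta_\vt .
$$
The inner integral decays rapidly in $\zeta_\vt$, uniformly in $\zeta_I$. So $\bar a$ is bounded together with its derivatives in $I,I'$. By homogeneity and dominated convergence, $\bar a(I_0,I_0,\zeta_I)=m_1(\zeta_I)+m_2(\zeta_I)$, where $m_2\to0$ at infinity and
$$
m_1(\zeta_I)=\int a\big((\vt,I_0),(\vt,I_0),(0,\zeta_I)\big)\,\chi_0(\vt)\,d\vt .
$$
For $\chi_0$ of small support, $|m_1-1|<1/8$. Now shrink $\rho$ by dilation. The norm of $\rho\Op(\bar a-\bar a(I_0,I_0,\cdot))\rho$ tends to zero by (\ref{L2}) and rescaling. So does the norm of $\rho\mathcal K\rho$, since $k$ is bounded. So does that of $\rho\Op(m_2)\rho$, since $m_2$ is a uniform limit of compactly supported multipliers, which have bounded kernels. This proves the claim.

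Hence $\|\mathcal A\|<1/2$ for all nearby $(w,Q)$, and the inversion principle applies with the data $c=(\rho a\rho,\rho k\rho,\rho^2)$. Given $g\in C^\infty(B_0)$, extend it and take $G=\rho(1+\mathcal A)^{-1}g$. Then $\PP h=g$ on $B_0$, and $h$ is smooth tame in $(w,Q,g)$.
\end{proof}

\end{document}
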